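# The lifetime of macroscopic determinism in noninteracting systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $n$ identical noninteracting particles prepared in a given macrostate, and ask how long a macroscopic average stays near the deterministic curve of La Cour and Schieve. We show that the deviations seen along a single trajectory up to time $T$ obey a large deviation principle which is cut off at the level $n^{-1}\log T$. The rate function is explicit and gives the exact exponential lifetime of the curve. The result holds for every mixing dynamics, with no rate of mixing, and for every invertible measure-preserving dynamics without singular continuous spectrum. In the mixing case the lifetime is given by Boltzmann's entropy, and the first large fluctuation itself follows a deterministic curve. In other cases the lifetime can depend on the initial macrostate. An example shows that our hypothesis on correlations cannot be relaxed by any power of $T$.

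## 1. Introduction

A large system may be predictable on the macroscopic level even though only its initial macrostate is known. La Cour and Schieve [1] made this precise for noninteracting particles. If an average is initially constrained to be near $y$, its value at a fixed time $t$ converges in probability, as the particle number $n$ grows, to a canonical expectation $\psi_t(y)$. They noted that Poincaré recurrence may eventually spoil this prediction at finite $n$, but did not determine when. Their theorem on convergence at infinitely many times needs uniformly bounded Lipschitz observables, which excludes every nonconstant observable of a mixing system.

The fixed-time theorem is a dynamical form of Gibbs conditioning [2]. It was extended in [3] to measurable vector observables and, under an assumption on the free energy, to interacting systems. For the freely expanding gas, De Bièvre and Parris [4], following work of Beck [5], showed that the prediction survives exponentially many observations. Their estimate is a union bound and does not say when the prediction fails.

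The expected answer goes back to Boltzmann: a macrostate of probability $e^{-nI}$ should first appear at about time $e^{nI}$. Cao and Kurchan [6] state this heuristic in a sharp form. The histogram of one trajectory up to time $T$ should follow the equilibrium rate function where that function is below $n^{-1}\log T$, and vanish elsewhere, as in the random energy model [7]. Rigorous waiting time laws are known for stochastic spin systems [8] and for $\alpha$-mixing processes [9]. They do not cover a general deterministic particle, whose correlations may decay arbitrarily slowly or not at all.

Our main result, Theorem 2, establishes the cut-off law in the nonequilibrium setting of [1], under a weak condition on the two-time correlations of one particle. It also identifies the correct rate function, which in general is not the equilibrium one. To our knowledge, matching bounds on the lifetime were not previously known even for the class of all mixing maps. The theorem covers the range $1\ll\log T\ll n$ as well. There the size of the largest deviation is what Gaussian extreme value theory [10, 11] and Gaussian approximation [12] would suggest, so the main novelty lies at exponential times.

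Section 3 gives an elementary criterion for determinism that is valid for arbitrary dynamics. The main theorem is proved in Sec. 4. In Sec. 5 we deduce the lifetime of the deterministic curve, describe the fluctuation that ends it, and show that the hypothesis is nearly optimal. Section 6 contains examples.

## 2. Problem Description

Let $X$ be a Polish space with a Borel probability measure $\mu$, and let the measurable maps $\varphi_t$ give the motion of one particle, with $\varphi_0$ the identity. For a function $u$, a measure $Q$ and a microstate $x=(x_1,\dots,x_n)$, write
$$U_tu=u\circ\varphi_t,\qquad Qu=\int u\,dQ,\qquad L_nu=\frac1n\sum_{i=1}^n u(x_i).$$
The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ refer to $L^2(\mu)$, and $H(\cdot|\cdot)$ is relative entropy.

Let $g:X\to\mathbb R$ be bounded, measurable and not a.e. constant, with mean $y_*=\mu g$ and essential bounds $y_{\min}<y_{\max}$. The macrostate at time $t$ is $G_t=L_nU_tg$. Put
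$$\Psi(\lambda)=\log\mu(e^{\lambda g}),\qquad I(a)=\sup_\lambda[\lambda a-\Psi(\lambda)].$$
Fix $y\in(y_{\min},y_{\max})$ and let $\lambda$ solve $\Psi'(\lambda)=y$. The canonical measure and the deterministic curve are
$$P=h\mu,\qquad h=e^{\lambda g-\Psi(\lambda)},\qquad \psi_t(y)=PU_tg .$$
The density $h$ is bounded away from zero and infinity.

As in [1], the initial microstate has law $\nu_n=\mu^n[\,\cdot\mid G_0\in B_\delta]$. Here $\delta>0$ is fixed, and $B_\delta$ is $(y-\delta,y]$, $(y-\delta,y+\delta)$ or $[y,y+\delta)$ according as $y<y_*$, $y=y_*$ or $y>y_*$.

The observed quantity need not be the constrained one. For a bounded measurable $f:X\to\mathbb R^d$, define the deviation
$$D_t=L_nU_tf-PU_tf .$$
When $f=g$ this is $G_t-\psi_t(y)$, and the main theorem of [1] says that $D_t\to0$ for each fixed $t$. We wish to describe the whole family $\{D_t:0\le t<T_n\}$ as $T_n\to\infty$.

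We write "w.h.p." for "with probability tending to one" and $o_P$ for smallness in probability. Both refer to $\nu_n$ unless another law is named. Throughout,
$$b_n=\sqrt{n^{-1}\log T_n}.$$

## 3. Union Bound Approach

We first remove the conditioning. Let $d_n(x,x')$ be the number of indices $i$ with $x_i\ne x_i'$. The following two lemmas are proved in Appendix A.

**Lemma 1.** *There is a constant $K$ such that, for large $n$, $d\nu_n/dP^n\le K\sqrt n$, and $x\sim\nu_n$ and $x'\sim P^n$ can be coupled so that $\mathbb E\,d_n(x,x')\le K\sqrt n$.*

The particles do not interact, so at every time
$$|D_t(x)-D_t(x')|\le 2\|f\|_\infty\, d_n(x,x')/n. \tag{1}$$
Replacing $\nu_n$ by $P^n$ therefore moves the entire trajectory by $O(n^{-1/2})$ in mean. This is $o(b_n)$ whenever $T_n\to\infty$.

**Lemma 2.** *Let $T_n\to\infty$ with $b_n$ bounded. Let $\mathcal F_n$ be uniformly bounded families of at most $T_n$ functions. Suppose that, for each $\varepsilon>0$, $\mathcal F_n$ has an $\varepsilon$-net in $L^2(\mu)$ consisting of $T_n^{o(1)}$ of its members. Then $\max_{u\in\mathcal F_n}|L_nu-Pu|=o_P(b_n)$ under $P^n$.*

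These lemmas lead to a criterion for determinism which needs neither continuity nor invariance of $\mu$. It adapts the entropy criterion of Vapnik and Chervonenkis [13].

**Theorem 1.** *Let $d=1$, and let $S_n$ be finite sets of times with $\log|S_n|=O(n)$. Let $M_n(\varepsilon)$ be the largest number of functions $U_tf$, $t\in S_n$, at mutual $L^2(\mu)$ distance greater than $\varepsilon$. Then $\max_{t\in S_n}|D_t|\to0$ in probability if and only if $\log M_n(\varepsilon)=o(n)$ for every $\varepsilon>0$.*

The proof is in Appendix B. In particular, the deterministic curve is always accurate on any $e^{o(n)}$ prescribed times.

Theorem 1 does not say how large the deviations become when the criterion fails. For that one must show that fluctuations do occur as soon as the union bound allows them. A direct second moment calculation is not enough. A one-particle correlation $r$ produces a factor $(1+r)^n$, and we have no rate at which $r$ decays. Moreover, out of equilibrium, correlating two late times with the initial state is a three-time problem. We deal with these two points next.

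## 4. Relative Entropy Approach

### 4.1 Soft Covering

The idea is to plant a fluctuation at a random time and show that planting changes few particles. The next lemma, proved in Appendix C, is a version of Wyner's soft covering lemma [14] for a deterministic family, combined with Marton's coupling inequality [15]. Using concentration to repair a weak second moment bound is an idea due to Frieze [16].

**Lemma 3.** *Let $Q_t=\rho_tP$, $t\in S$, be finitely many probability measures with $\log\rho_t$ bounded. Suppose $R\ge1$ and $\kappa,V\ge0$ are such that, for every $t\in S$,*

1. *$P(\rho_s\rho_t)\le e^\kappa$ for all but at most $R$ values of $s\in S$;*
2. *$nH(Q_t|P)\le\log(|S|/R)$;*
3. *$Q_t[(\log\rho_t)^2]\le V$.*

*Choose $t$ uniformly in $S$ and then $x\sim Q_t^n$. Then $(t,x)$ can be coupled with $x'\sim P^n$ so that*
$$\mathbb E\,d_n(x,x')\le\sqrt{\tfrac n2\big(n\kappa+\sqrt{nV}+1\big)} .$$

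### 4.2 Sparse Correlations

From now on $\varphi_t=\varphi^t$, $t\in\mathbb Z$, where $\varphi$ is invertible and preserves $\mu$. Ergodicity is not assumed. Flows are treated in Sec. 5.1.

The functions whose orbits under $U_t$ are relatively compact in $L^2(\mu)$ form the closed span of the eigenfunctions. This space is $L^2(\mathcal K)$ for an invariant $\sigma$-algebra $\mathcal K$, the Kronecker factor [17]. Let $\Pi$ be conditional expectation given $\mathcal K$. It commutes with $U_t$. Our hypothesis is the following.

> **(S)** If $v\in L^2(\mu)$, $\Pi v=0$ and $\varepsilon>0$, then $\#\{|t|\le T:|\langle U_tv,v\rangle|>\varepsilon\}\le T^{o(1)}$ as $T\to\infty$.

If $\varphi$ is mixing, then $\mathcal K$ is trivial and the count is bounded. If $\varphi$ has no singular continuous spectrum, the count is bounded by the Riemann–Lebesgue lemma. So (S) holds in both cases.

The next lemma, also proved in Appendix C, is uniform in the test function. This uniformity replaces three-time mixing.

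**Lemma 4.** *Assume (S). If $\Pi v=0$ and $\varepsilon>0$, then*
$$\sup_{\|u\|_2\le1}\#\{|t|\le T:|\langle u,U_tv\rangle|>\varepsilon\}\le T^{o(1)}.$$

The part of the initial density which never relaxes is $k_t=U_{-t}\Pi h$. We have
$$PU_tu=\langle k_t,u\rangle+\langle U_{-t}(h-\Pi h),u\rangle. \tag{2}$$
The last term vanishes if $u$ is $\mathcal K$-measurable. In general, by Lemma 4, it is at most $\varepsilon$ in absolute value outside a set of $T^{o(1)}$ times in $[0,T]$. The bound on the size of this set is uniform for bounded $\|u\|_2$.

Let $\mathcal H$ be the closure of $\{k_t\}$ in $L^2(\mu)$. It is a compact set of $\mathcal K$-measurable probability densities, on which $U_1$ acts isometrically with a dense orbit. The action is therefore minimal. Hence for $k\in\mathcal H$ and $\varepsilon>0$, the set $\{t:\|k_t-k\|_2<\varepsilon\}$ has bounded gaps.

Put $\tilde f=f-\Pi f$. For $\xi\in\mathbb R^d$ define
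$$\ell_{b,\xi}=b^{-2}\log\Pi e^{b\xi\cdot\tilde f}\quad(b>0),\qquad \ell_{0,\xi}=\tfrac12\Pi\big[(\xi\cdot\tilde f)^2\big].$$
By Taylor expansion, $b\mapsto\ell_{b,\xi}$ is continuous from $[0,\infty)$ to $L^\infty(\mu)$. Jensen's inequality and Hoeffding's lemma give $0\le\ell_{b,\xi}\le\frac12|\xi|^2\|\tilde f\|_\infty^2$. The rate function is
$$J_b(a)=\min_{k\in\mathcal H}\,\sup_{\xi\in\mathbb R^d}\big[\xi\cdot a-\Lambda_{b,k}(\xi)\big],\qquad \Lambda_{b,k}(\xi)=\langle k,\ell_{b,\xi}\rangle. \tag{3}$$
Conditional generating functions of this kind also occur in the theory of approximate string matching [18].

Since $\mathcal H$ is compact, the minimum is attained and $J_b$ is lower semicontinuous. Also $J_b(0)=0$ and $J_b(a)\ge|a|^2/(2\|\tilde f\|_\infty^2)$. Writing $J=J_1$, we have $J_b(a)=b^{-2}J(ba)$ for $b>0$. If $\varphi$ is mixing and $f=g$, then $J(a)=I(y_*+a)$.

### 4.3 The Occupation Law

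**Theorem 2.** *Assume (S). Let $T_n\to\infty$ be integers with $b_n\to b\in[0,\infty)$. For $A\subseteq\mathbb R^d$ put*
$$N_n(A)=\#\{0\le t<T_n: D_t/b_n\in A\}.$$

*(a) If $A$ is closed and $j<\inf_AJ_b$, then $N_n(A)\le T_n^{1-j}$ w.h.p. In particular, $N_n(A)=0$ w.h.p. if $\inf_AJ_b>1$.*

*(b) If $A$ is open and $\inf_AJ_b<j<1$, then $N_n(A)\ge T_n^{1-j}$ w.h.p.*

Thus, up to time $e^{cn}$, the deviation spends a time of exponential order $e^{n(c-J(a))}$ near $a$ if $J(a)<c$, and never comes near $a$ if $J(a)>c$.

*Proof.* By Lemma 1 and (1), passing to $P^n$ changes $D_t/b_n$ by $o_P(1)$, uniformly in $t$. By Lemma 2, so does replacing $f$ with $\tilde f$, because the orbit of $\Pi f$ is totally bounded. Such errors are absorbed by slightly enlarging $A$ in (a), which is possible because $J_b$ has compact sublevel sets, and by shrinking $A$ in (b). We may therefore work under $P^n$ and assume $\Pi f=0$. Write $T=T_n$.

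**Upper bound.** We may suppose $j>0$, so that $0\notin A$. Choose $j<j'<\inf_AJ_b$. The open sets
$$O_\xi=\{(k,a):\xi\cdot a-\Lambda_{b,k}(\xi)>j'\}$$
cover $\mathcal H\times A$. Those with $\pm\xi$ a coordinate vector cover all points with $|a|$ large. By compactness, finitely many $O_\xi$ cover $\mathcal H\times A$.

Fix one such $\xi$ and let $\varepsilon>0$. Put $\ell_n=\ell_{b_n,\xi}$ and
$$w_n=\exp(b_n\xi\cdot f-b_n^2\ell_n)=1+b_n\xi\cdot f+b_n^2r_n.$$
The functions $r_n$ are uniformly bounded. Since $\Pi w_n=1$, we have $\Pi r_n=0$. Call $t<T$ exceptional if $|PU_tr_n|>\varepsilon$. By (2) there are at most $T^{o(1)}$ exceptional times. By Lemma 2, $D_t/b_n\to0$ uniformly over them, so w.h.p. none contributes to $N_n(A)$.

For the other times consider
$$Y_t=e^{-nb_n\xi\cdot PU_tf}\prod_{i=1}^nU_tw_n(x_i)=T^{\,\xi\cdot D_t/b_n-L_nU_t\ell_n}.$$
Independence and the inequality $1+s\le e^s$ give
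$$\mathbb EY_t\le\exp(nb_n^2PU_tr_n)\le T^\varepsilon .$$
So the sum of these $Y_t$ is at most $T^{1+2\varepsilon}$ w.h.p.

Now $\ell_n\to\ell_{b,\xi}$ uniformly, and $\ell_{b,\xi}$ is $\mathcal K$-measurable. Lemma 2 and (2) therefore give
$$\max_{t<T}\big|L_nU_t\ell_n-\Lambda_{b,k_t}(\xi)\big|=o_P(1).$$
Hence w.h.p. each nonexceptional $t$ with $(k_t,D_t/b_n)\in O_\xi$ has $Y_t\ge T^{j'-\varepsilon}$, and there are at most $T^{1-j'+3\varepsilon}$ such times. Taking $3\varepsilon<j'-j$ and summing over the finitely many $\xi$ proves (a).

**Lower bound, choice of a tilt.** Choose $a\in A$ with $J_b(a)<j$, and $k\in\mathcal H$ attaining the minimum in (3). Write $\Lambda=\Lambda_{b,k}$. Choose $\eta>0$ so that the closed ball of radius $2\eta$ about $a$ lies in $A$.

The function $\xi\mapsto\xi\cdot a-\Lambda(\xi)-\eta|\xi|$ is at most $J_b(a)-\eta|\xi|$, so it has a maximizer $\xi$. With $a'=\nabla\Lambda(\xi)$, the first-order condition gives
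$$|a'-a|\le\eta,\qquad \gamma:=\xi\cdot a'-\Lambda(\xi)=\xi\cdot a-\eta|\xi|-\Lambda(\xi)<j .$$
For $b>0$ define
$$v=b^{-1}\big[\exp(b\xi\cdot f-b^2\ell_{b,\xi})-1\big],\qquad \chi_b(s)=b^{-2}\big[(1+bs)\log(1+bs)-bs\big].$$
For $b=0$ put $v=\xi\cdot f$ and $\chi_0(s)=s^2/2$. In both cases $v$ is bounded and $1+bv$ is bounded away from zero. Differentiating $\Lambda$ shows that
$$\Pi v=0,\qquad \mu(kvf)=a',\qquad \langle k,\chi_b(v)\rangle=\gamma. \tag{4}$$
In particular $\gamma\ge0$. Fix $j'\in(\gamma,j)$.

**Lower bound, planting.** Let $\varepsilon>0$ be small. Constants in $O(\cdot)$ below do not depend on $\varepsilon$, $n$ or $t$. Call $t<T$ good if $\|k_t-k\|_2<\varepsilon$ and the last term of (2) is at most $\varepsilon$ in absolute value when $u$ is $v$, $\chi_b(v)$ or a component of $vf$. By the bounded gaps property and Lemma 4, there are $T^{1-o(1)}$ good times.

For good $t$ put
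$$v_t=U_tv-PU_tv,\qquad \rho_t=1+b_nv_t,\qquad Q_t=\rho_tP.$$
By (4), $PU_tv=O(\varepsilon)$. So for large $n$, the $\rho_t$ are probability densities bounded uniformly away from zero. Equation (4) also gives
$$H(Q_t|P)=b_n^2P\chi_{b_n}(v_t)=b_n^2\big(\gamma+O(\varepsilon)+o(1)\big),\qquad Q_t[(\log\rho_t)^2]=O(b_n^2), \tag{5}$$
and
$$Q_tU_tf-PU_tf=b_nP(v_t\,U_tf)=b_n\big(a'+O(\varepsilon)\big). \tag{6}$$
Since $Pv_t=0$,
$$P(\rho_s\rho_t)=1+b_n^2\langle hv_t,U_sv\rangle .$$
The norms $\|hv_t\|_2$ are bounded. By Lemma 4, the right side is at most $\exp(\varepsilon^2b_n^2)$ for all but $R=T^{o(1)}$ values of $s$, uniformly in $t$.

Form as many disjoint groups of $\lceil T^{j'}\rceil$ good times as possible. There are $T^{1-j'-o(1)}$ groups. Recall that $nb_n^2=\log T$. For small $\varepsilon$ and large $n$, (5) shows that Lemma 3 applies to each group $S$, with $\kappa=\varepsilon^2b_n^2$ and $V=O(b_n^2)$. It gives
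$$\mathbb E\,d_n(x,x')\le\sqrt{\tfrac n2\big(\varepsilon^2\log T+O(\sqrt{\log T})\big)}\le\varepsilon nb_n .$$
Under $Q_t^n$, the vector $D_t$ has mean (6) and variance $O(1/n)$. Combining this with (1), we obtain under $P^n$, uniformly over the groups,
$$\mathbb E\min_{t\in S}|D_t/b_n-a'|\le O(\varepsilon)+o(1).$$
Each group thus contains a time with $D_t/b_n\in A$, except with probability $O(\varepsilon/\eta)+o(1)$. By Markov's inequality, at least half of the groups do so, except with probability $O(\varepsilon/\eta)+o(1)$. On this event $N_n(A)\ge T^{1-j}$ for large $n$. Since $\varepsilon$ is arbitrary, (b) follows. ∎

## 5. The Lifetime of the Deterministic Curve

### 5.1 Departure from the Curve

Define the lifetime at tolerance $\varepsilon>0$, and the corresponding exponent, by
$$\tau_\varepsilon=\inf\{t\ge0:|D_t|>\varepsilon\},\qquad c(\varepsilon)=\inf_{|a|\ge\varepsilon}J(a)\in(0,\infty].$$

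**Corollary 1.** *Under the hypotheses of Theorem 2, the following limits hold in probability.*

1. *The set $\{D_t/b_n:0\le t<T_n\}$ converges to $\{J_b\le1\}$ in the Hausdorff metric.*
2. *If $b=0$, then $\max_{t<T_n}|D_t|\big/\sqrt{2n^{-1}\log T_n}\to\sigma$, where $\sigma^2$ is the largest eigenvalue of any of the matrices $\Sigma_k=\mu(k\tilde f\tilde f^{\mathsf T})$, $k\in\mathcal H$.*
3. *At every continuity point of the nondecreasing function $c(\cdot)$,*
$$\frac1n\log\tau_\varepsilon\to c(\varepsilon).$$

*Proof.* Theorem 2(a) excludes points away from $\{J_b\le1\}$. If $J_b(a)\le1$, convexity for fixed $k$ gives $J_b(sa)\le s$ for $0<s<1$. So Theorem 2(b) applies to a small ball about each point of a finite net of $\{J_b\le1\}$. This proves (1).

Statement (2) follows because $\{J_0\le1\}$ is the union of the ellipsoids $\{\sqrt2\,\Sigma_k^{1/2}z:|z|\le1\}$.

For (3), take $T_n=\lceil e^{c'n}\rceil$. Part (a) of the theorem gives $\tau_\varepsilon\ge T_n$ w.h.p. if $0<c'<c(\varepsilon)$. Part (b) gives $\tau_\varepsilon<T_n$ w.h.p. if $c'>c(\varepsilon+)$. ∎

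For a flow, define $\mathcal K$, $\mathcal H$ and $J_b$ using real times, and use completed measures.

**Corollary 2.** *Let $\varphi_t$, $t\in\mathbb R$, be a jointly measurable flow preserving $\mu$ whose time-$\eta$ maps satisfy (S). Suppose that*
$$\omega_\eta:=\sup_{0\le s\le\eta}|U_sf-f|\to0\quad\text{a.e. as }\eta\to0 .$$
*Then Theorem 2 holds for $b>0$, with $N_n(A)$ the Lebesgue measure of the set of times in question. This set is w.h.p. empty if $A$ is closed and $\inf_AJ_b>1$. In particular, statement (3) of Corollary 1 holds.*

The condition on $\omega_\eta$ is met if the orbits are continuous and $f$ is continuous a.e.

*Proof.* For $\zeta,\beta>0$ and every $t$,
$$P^n[L_nU_t\omega_\eta>\zeta]\le e^{-n\beta\zeta}\big(1+\|h\|_\infty\,\mu(e^{\beta\omega_\eta}-1)\big)^n .$$
Take $\beta=(b^2+2)/\zeta$. Then take $\eta$ so small that the bracket is at most $e$ and $\|h\|_\infty\,\mu(\omega_\eta)\le\zeta$. Sum over the points of a grid $s+\eta\mathbb Z$ in $[0,T_n]$ and use the density bound of Lemma 1. W.h.p., $D_t$ is then everywhere within $2\zeta$ of its value at the preceding grid point.

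The time-$\eta$ map has the same Kronecker factor as the flow. Its set of densities $\mathcal H_\eta$ satisfies $\mathcal H=\bigcup_{0\le s\le\eta}U_{-s}\mathcal H_\eta$. Applying Theorem 2 to this map and to $U_sf$ describes the grid $s+\eta\mathbb Z$, with $\mathcal H$ replaced by $U_{-s}\mathcal H_\eta$ in (3). For (a), take $s=0$; the rate function can only increase. For (b), choose $s$ so that $U_{-s}\mathcal H_\eta$ contains the required minimizer $k$. In both cases $\zeta$ may be taken as small as the set $A$ requires. ∎

### 5.2 Return of the Curve

For a mixing map we can describe the first large fluctuation completely. It rises and falls along the deterministic curve belonging to its own height. This is a version, for a single trajectory, of the Ehrenfests' picture of the concentration curve [19].

**Theorem 3.** *Let $\varphi$ be mixing and $a\in(y_*,y_{\max})$. Choose $t_0\ge1$ with $\sup_{t\ge t_0}\psi_t(y)<a$, and let $\tau=\min\{t\ge t_0:G_t\ge a\}$. Then, for any sequence $s_n=e^{o(n)}$,*
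$$\frac1n\log\tau\to I(a),\qquad \max_{|s|\le s_n}|G_{\tau+s}-\psi_s(a)|\to0$$
*in probability.*

For $a=y>y_*$, the system first returns to its initial macrostate at time $e^{nI(y)+o(n)}$ and then repeats its original relaxation.

*Proof.* Take $f=g$. Mixing gives $\psi_t(y)\to y_*$, and $I$ is continuous and strictly increasing on $[y_*,y_{\max})$.

If $0<c<I(a)$, choose $a'\in(y_*,a)$ with $I(a')>c$. By Theorem 2(a), w.h.p. $D_t<a'-y_*$ for all $t<e^{cn}$. This gives $G_t<a$ for all such $t$ beyond a fixed time, and Theorem 1 handles the earlier times $t\ge t_0$. If $c>I(a)$, choose $a'>a$ with $I(a')<c$. By Theorem 2(b), w.h.p. $D_t>a'-y_*$ at exponentially many times $t<e^{cn}$. All but boundedly many of these have $G_t>a$. This proves the first limit.

For the second, fix $\varepsilon>0$ and a much smaller $\eta>0$. Let $\Psi'(\beta)=a$, so that $\beta>0$, and put $w=e^{\beta g-\Psi(\beta)}$ and $T=e^{n(I(a)+\eta)}$. Call $t<T$ exceptional if $|PU_tu-\mu u|>\eta$ for $u=w$, or for $u=wU_sg$ with some $|s|\le s_n$. By (2) and its uniformity in $u$, there are $e^{o(n)}$ exceptional times. By Theorem 1, w.h.p. $G_t<a$ at all those with $t\ge t_0$. So w.h.p. $\tau$ is less than $T$ and is not exceptional.

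For nonexceptional $t$, put $z_t=PU_tw$ and $Q_t=z_t^{-1}(U_tw)P$. Then $|z_t-1|\le\eta$. Since $\mu(wU_sg)=\psi_s(a)$,
$$Q_tU_{t+s}g=z_t^{-1}PU_t(wU_sg)=\psi_s(a)+O(\eta),\qquad |s|\le s_n .$$
On $\{G_t\ge a\}$ we have $\prod_iU_tw(x_i)\ge e^{nI(a)}$. Changing measure to $Q_t^n$ and applying Hoeffding's inequality gives
$$P^n\big[G_t\ge a,\ |G_{t+s}-\psi_s(a)|>\varepsilon\big]\le2(1+\eta)^ne^{-nI(a)}\exp\!\Big(-\frac{n\varepsilon^2}{8\|g\|_\infty^2}\Big).$$
The sum over $t$ and $s$ is exponentially small if $2\eta<\varepsilon^2/(8\|g\|_\infty^2)$. The density bound of Lemma 1 transfers this to $\nu_n$. ∎

### 5.3 Sharpness of the Hypothesis

**Proposition 1.** *For each $\alpha\in(0,1)$ there is a system in which all the counts in (S) are at most $T^{\alpha+o(1)}$, but Theorem 2(b) fails.*

*Proof.* Put $n_m=2^{m^2}$. Let $\Gamma$ be the set of positive integers lying in none of the intervals $((1-\alpha)n_m,\,n_m+m]$. Then $|\Gamma\cap[1,l]|\ge(1-\alpha-o(1))l$. Let $\varsigma$ be the law of $\sum_{l\in\Gamma}\epsilon_l2^{-l}$, where the $\epsilon_l\in\{0,1\}$ are independent fair bits. Every interval of length $1/T$ has $\varsigma$-mass at most $T^{-1+\alpha+o(1)}$. On the two-torus take
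$$\varphi(q,p)=(q+p,p),\qquad \mu=\mathrm{Leb}\times\varsigma .$$

Let $v$ be a finite sum of terms $e^{2\pi ilq}u_l(p)$ with $l\ne0$ and $u_l$ bounded. Its spectral measure $\varsigma_v$ is the sum of the images of $|u_l|^2\varsigma$ under $p\mapsto lp$, so it obeys the same bound on intervals. Let $F(p)\le K\min(T,(Tp^2)^{-1})$, $|p|\le\frac12$, be the Fejér kernel of order $2T$. Then
$$\sum_{|t|\le T}|\langle U_tv,v\rangle|^2\le2\iint F(p-p')\,d\varsigma_v(p)\,d\varsigma_v(p')\le T^{\alpha+o(1)} .$$
Such $v$ are dense in the orthogonal complement of the functions of $p$. Hence $\mathcal K$ is generated by $p$, and the bound on the counts follows by Chebyshev's inequality and approximation.

Now take $f=g=\cos2\pi q$ and $y=y_*=0$, so that $J=I$. Let $n=n_m$, $T_n=2^n$ and $r=2^{\lfloor(1-\alpha)n\rfloor}$. Almost surely, $rp$ is within $r2^{-n-m}$ of an integer. Therefore
$$|G_t-G_{t\bmod r}|\le2\pi\,2^{-m}\qquad\text{for }0\le t<2^n .$$
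Choose $0<a<a'$ with $(1-\alpha)\log2<I(a)<I(a')<\log2$. By Chernoff's bound, $\mu^n[\max_{t<r}G_t\ge a]\le re^{-nI(a)}\to0$. Along this subsequence, w.h.p. no $t<2^n$ has $G_t>a'$, whereas Theorem 2(b) would produce such times. ∎

## 6. Fractional Occupations

Let $f=g=1_C$, and write
$$\mathrm d(u\|p)=u\log\frac up+(1-u)\log\frac{1-u}{1-p}.$$

For any mixing map, $J(a)=\mathrm d(\mu[C]+a\,\|\,\mu[C])$. The baker map example in [1] has $\mu[C]=0.2$ and $y=0.4$. By Theorem 3, its occupation first returns to $0.4$ at time $e^{nI+o(n)}$, where
$$I=0.4\log2+0.6\log0.75\approx0.105 .$$
By Corollary 1, its largest deviation over a time $T$ with $1\ll\log T\ll n$ is asymptotic to $0.4\sqrt{2\log T/n}$. The same constants hold for every mixing map with this value of $\mu[C]$, however slowly it mixes.

For the torus rotation in [1], every function is $\mathcal K$-measurable, so $J(a)=\infty$ for $a\ne0$. By Corollary 2, the deterministic curve outlives every exponential time scale.

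Between these extremes, the lifetime remembers the initial macrostate. Let $X$ consist of two copies of the unit square. Let $\varphi$ apply the baker map and exchange the copies, and let $C$ have area $p$ in the first copy. Then (S) holds, and $\mathcal K$ is generated by the two copies. Under $P$ the first copy has mass
$$m_0=\frac{1-p+y}{2-p},$$
and the densities in $\mathcal H$ give it mass $m_0$ or $1-m_0$. If $k$ gives it mass $m$, then
$$\Lambda_{1,k}(\xi)=m\big[\log(1-p+pe^\xi)-p\xi\big].$$
The bracket is nonnegative, so the minimum in (3) selects the larger mass:
$$J(a)=m\,\mathrm d\!\left(p+\frac am\,\Big\|\,p\right),\qquad m=\max(m_0,1-m_0).$$
This depends on $y$. Even at $y=y_*$ it differs from the equilibrium rate function $\mathrm d(p/2+a\,\|\,p/2)$.

## 7. Discussion

We have replaced convergence at fixed times by a description of the deviations over all horizons up to exponential ones. The dynamics enters the answer only through its Kronecker factor. Particles cannot change their almost periodic coordinates except by the prescribed motion, so fluctuations must come from the remaining coordinates. Formula (3) gives their cost at the most favorable phase. Mixing removes this constraint and yields Boltzmann's estimate.

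The results determine exponents and not prefactors. When (S) fails, Theorem 1 still decides whether determinism holds on an exponential horizon, but we have no formula for the size of the deviations. We have not treated interacting particles, for which the time-uniform bound (1) is unavailable.

## Appendix A. Proofs of Lemmas 1 and 2

We recall Marton's coupling [15]. For $Q\ll P^n$, let $e_i$ be the mean relative entropy, with respect to $P$, of the conditional law of $x_i$ given $x_1,\dots,x_{i-1}$. By the chain rule, $\sum_{i\le m}e_i$ is the relative entropy of the law of the first $m$ coordinates with respect to $P^m$. Couple these conditional laws maximally with $P$, one coordinate at a time. This produces $x\sim Q$ and $x'\sim P^n$, and Pinsker's inequality gives
$$\mathbb E\,d_n(x,x')\le\sum_{i=1}^n\sqrt{e_i/2}\le\sqrt{nH(Q|P^n)/2}. \tag{7}$$

### A.1 Proof of Lemma 1

If $\lambda=0$, then $\nu_n$ is $P^n$ conditioned on an event whose complement is exponentially unlikely, and both claims follow. Otherwise we may assume $\lambda>0$, replacing $g$ by $-g$ if necessary. Put
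$$Z_r=\sum_{i\le r}(g(x_i)-y),\qquad \vartheta(s)=e^{-\lambda s}1_{[0,n\delta)}(s).$$
Then $d\nu_n/dP^n=\vartheta(Z_n)/\mathbb E\vartheta(Z_n)$, with expectations taken under $P^n$.

The Berry–Esseen theorem gives two estimates. First, for a large fixed $l$ and all large $n$, $P^n[0<Z_n\le l]\ge n^{-1/2}$. Hence $\mathbb E\vartheta(Z_n)\ge e^{-\lambda l}n^{-1/2}$, which proves the density bound. Second, $Z_r$ lies in any given unit interval with probability $O(r^{-1/2})$. Hence $\sup_s\mathbb E\vartheta(s+Z_r)=O(r^{-1/2})$.

It follows that the first $n-r$ coordinates of $\nu_n$ have density $O(\sqrt{n/r})$ with respect to $P^{n-r}$. So for some constant $K_1\ge0$,
$$\sum_{i\le n-r}e_i\le K_1+\tfrac12\log(n/r),\qquad 1\le r<n .$$
For $m\ge0$, consider the indices with $2^{-m-1}n<n-i\le2^{-m}n$. There are at most $2^{-m}n$ of them, and their $e_i$ sum to at most $K_1+m+1$. Apply the Cauchy–Schwarz inequality to each such block, and count the index $i=n$ separately. This gives
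$$\mathbb E\,d_n\le1+\sum_{m\ge0}\sqrt{2^{-m}n(K_1+m+1)}=O(\sqrt n).\qquad∎$$

### A.2 Proof of Lemma 2

Suppose $u_1,\dots,u_M$ have $P$-mean zero, $|u_l|\le r$ and $Pu_l^2\le s^2$. For $\beta>0$ we have $Pe^{\pm\beta u_l}\le\exp(\frac12\beta^2s^2e^{\beta r})$. Bounding the maximum by a sum of exponentials and using Jensen's inequality,
$$\mathbb E\max_l|L_nu_l|\le\frac{\log2M}{n\beta}+\frac12\beta s^2e^{\beta r}. \tag{8}$$

Fix $\eta\in(0,1)$. Write each member of $\mathcal F_n$ as a member of the $\varepsilon$-net plus a remainder, and center both. For the net, use (8) with $\beta=\eta b_n$ and $M=T_n^{o(1)}$. The bound is $b_n(o(1)+O(\eta))$. For the remainders, use $\beta=b_n/\eta$, $M\le T_n$ and $s^2=\|h\|_\infty\varepsilon^2$. The bound is
$$b_n\Big(2\eta+\frac{\|h\|_\infty\varepsilon^2}{2\eta}e^{rb_n/\eta}\Big).$$
Let $n\to\infty$, then $\varepsilon\to0$, then $\eta\to0$. ∎

## Appendix B. Proof of Theorem 1

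By Lemma 1 we may work under $P^n$. A maximal separated set is a net, so sufficiency follows from Lemma 2 with $T_n=\lceil e^{Kn}\rceil$ and $K$ large.

For necessity we use Talagrand's minoration for Bernoulli processes [20]. If $z_1,\dots,z_M\in\mathbb R^n$ have entries bounded by $r$ and mutual Euclidean distances at least $\Delta$, then for independent random signs $\epsilon_i$,
$$\mathbb E\max_l\sum_i\epsilon_iz_{l,i}\ge L^{-1}\min\big(\Delta\sqrt{\log M},\ \Delta^2/r\big),$$
where $L$ is universal.

Suppose $M_n(\varepsilon)\ge e^{cn}$ along a subsequence, for some $\varepsilon,c>0$. Select $\lfloor e^{cn}\rfloor$ separated times. Any two of them satisfy
$$P[(U_tf-U_sf)^2]\ge(\inf h)\,\varepsilon^2=:2\varepsilon_1^2 .$$
After decreasing $c$, Hoeffding's inequality and a union bound over pairs show that w.h.p. the vectors $(U_tf(x_i))_{i\le n}$ are at mutual distance at least $\varepsilon_1\sqrt n$. The minoration then bounds
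$$\mathbb E\max_t\frac1n\sum_i\epsilon_iU_tf(x_i)$$
below by a positive constant. By the standard desymmetrization inequality, this quantity is at most $2\,\mathbb E\max_t|D_t|+\|f\|_\infty n^{-1/2}$. Since $D_t$ is bounded, $\max_t|D_t|$ does not tend to zero in probability. ∎

## Appendix C. Proofs of Lemmas 3 and 4

### C.1 Proof of Lemma 3

Let $M=|S|$ and $W_s=\prod_i\rho_s(x_i)$. The law $Q$ of $x$ has density $W=M^{-1}\sum_sW_s$ with respect to $P^n$. Writing $\mathbb E_t$ for expectation under $Q_t^n$,
$$H(Q|P^n)=\frac1M\sum_t\mathbb E_t\log W .$$
Fix $t$, and let $S_t$ be the set of at most $R$ indices excluded in condition (1). Put
$$A=\frac1M\sum_{s\notin S_t}W_s,\qquad B=\frac1R\sum_{s\in S_t}\frac{W_s}{W_t}.$$
Since $\mathbb E_tW_s=[P(\rho_s\rho_t)]^n$ and $\mathbb E_t(W_s/W_t)=1$, we have $\mathbb E_tA\le e^{n\kappa}$ and $\mathbb E_tB\le1$. Moreover,
$$W=A+\frac{RW_t}MB\le(A+B)\max\Big(1,\frac{RW_t}M\Big).$$
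By conditions (2) and (3), $\log W_t$ has mean at most $\log(M/R)$ and variance at most $nV$ under $Q_t^n$. Jensen's inequality now gives
$$\mathbb E_t\log W\le\log(e^{n\kappa}+1)+\mathbb E_t\big(\log W_t-\log(M/R)\big)^+\le n\kappa+1+\sqrt{nV}.$$
Apply (7) to couple $x$ with $x'$, and then sample $t$ from its conditional law given $x$. ∎

### C.2 Proof of Lemma 4

Let $R$ be the number of $|t|\le2T$ with $|\langle U_tv,v\rangle|>\varepsilon^2/2$. By (S), $R\le T^{o(1)}$. Suppose $\|u\|_2\le1$ and $|\langle u,U_tv\rangle|>\varepsilon$ at $m$ times in $[-T,T]$. Sum $U_tv$ over these times, each with the sign of $\langle u,U_tv\rangle$. Then
$$m^2\varepsilon^2\le\Big\|\sum_t\pm U_tv\Big\|_2^2\le m\big(R\|v\|_2^2+m\varepsilon^2/2\big).$$
Hence $m\le2R\|v\|_2^2/\varepsilon^2$, independently of $u$. ∎
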